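# Non-positively curved nets of C\*-algebras and their representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Cartan–Hadamard theorem for nets of C\*-algebras. For nets with conditional expectations over a locally finite poset of any dimension we introduce a condition of non-positive curvature, which is checked inside one fibre at a time. Every net satisfying it is injective. The faithful representation acts on a Fock space whose summands are labelled by billiard paths, and states and traces compatible with the expectations extend to the enveloping net bundle. In dimension one the construction is Voiculescu's reduced amalgamated free product. For group algebras the theorem is the developability of non-positively curved Euclidean simple complexes of groups. As a consequence we obtain a Gersten–Stallings theorem for triangles of tracial von Neumann algebras with hyperfinite edge algebras and finite-dimensional face algebra.

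## 1 Introduction

A net of C\*-algebras attaches a unital C\*-algebra to each element of a poset and an embedding to each order relation. When the poset is not upward directed, the algebras need not admit faithful representations that are compatible with the embeddings. This paper gives a local criterion under which they do.

The question comes from algebraic quantum field theory, where Fredenhagen introduced the universal algebra of a net [Fre]. Ruzzi and Vasselli refined it to the *enveloping net bundle*, and showed that a net has faithful representations exactly when it embeds in this bundle [RV1]. They called such nets *injective* and asked which intrinsic properties of a net guarantee injectivity. Their Čech cocycle yields a necessary condition, which is not sufficient (§7). There are positive results for special posets: every net over the circle is injective [RV2], and Chen determined the finite diagram shapes that can always be amalgamated [Che]. Already for the seven-element poset of a triangle, the answer depends on the algebras.

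For nets of groups the basic criterion is curvature. Gersten and Stallings proved that a triangle of groups embeds in its colimit if its angles sum to at most $\pi$ [Sta]. Haefliger extended this to non-positively curved complexes of groups in every dimension [Hae, BH]. For operator algebras the one-dimensional case is well understood [Voi, Ued, FF]. In higher dimensions there are particular constructions, notably graph products [CF] and Hecke von Neumann algebras [Dym]; see also the algebraic deformations of Coxeter groups in [ER]. Bildea took up triangles of C\*-algebras with Stallings' theorem as a model, and obtained an embedding when one vertex algebra is a free product of its edge algebras and suitable expectations exist [Bil]. To our knowledge no curvature criterion has been available, even for triangles of matrix algebras.

There are two obstacles. *First*, algebras have no cosets, so there is no local development in which to compare triangles. *Secondly*, an algebraic embedding is not enough, since one must produce a positive inner product.

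We keep from [BH] the idea of building the development out of local geodesics. These project to billiard paths in the geometric realization of the poset (§2). Along a billiard path we define *reduced words*, which generalize the alternating centred words of free probability. A net is *non-positively curved* if, inside each fibre, the reduced words form an orthogonal decomposition (§3). The definition includes a splitting hypothesis, which is automatic in dimension one, for group algebras, and for tracial nets whose non-maximal fibres are finite-dimensional.

Our main result, Theorem 5.4, states that *every non-positively curved net is injective*. Its fibres are ranges of conditional expectations on the enveloping net bundle, and compatible states and traces extend to that bundle. For simply connected posets this is an intrinsic criterion for the fibres to embed in Fredenhagen's algebra.

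The proof uses no comparison geometry. In §4 we obtain a global normal form, by an argument in the spirit of Bergman's diamond lemma [Ber] with curve shortening as the reduction rule. In §5 we show that moving the end of a reduced word by $d$ changes its length by at most $d$, and deduce positivity. In §6 we recover the theorem for groups, reduce the curvature condition in dimension two to the vanishing of short moments, and prove the theorem for triangles. We also give algebras with property (T), and an example where the curvature bound is sharp.

## 2 Preliminaries

We fix the terminology on nets and prove two elementary facts about polygonal paths.

### 2.1 Nets and expectations

Let $(\mathcal A,\jmath)_K$ be a net over a connected poset $K$. We regard the unital faithful morphisms $\jmath_{oa}:\mathcal A_a\to\mathcal A_o$, $a\le o$, as inclusions. A *representation* consists of representations $\pi_o$ of the fibres and unitaries $U_{oa}$ that intertwine $\pi_a$ with $\pi_o|_{\mathcal A_a}$ and satisfy $U_{oa}U_{ae}=U_{oe}$. It is *faithful* if every $\pi_o$ is. A *net bundle* is a net whose inclusions are isomorphisms.

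We use the following facts from [RV1, §§3.4, 4.2]. Every morphism from the net to a net bundle factors uniquely through the enveloping net bundle. The fibre $\overline{\mathcal A}_o$ of the latter is generated by the elements of all fibres, transported to $o$ along paths. The net is injective if and only if it has a faithful representation. For simply connected $K$, the algebra $\overline{\mathcal A}_o$ is Fredenhagen's universal algebra.

Throughout, the net is equipped with conditional expectations $E_{ao}:\mathcal A_o\to\mathcal A_a$ such that $E_{ea}E_{ao}=E_{eo}$. We write $E_a$ for any of the $E_{ao}$. We also fix a *core*: dense unital \*-subalgebras $A_o\subseteq\mathcal A_o$ such that, for $a\le o$,

$$A_a\subseteq A_o,\qquad E_a(A_o)\subseteq A_a,\qquad E_a(b^*b)\neq0\ \text{ for }0\ne b\in A_o .$$

If the expectations are faithful one may take $A_o=\mathcal A_o$.

### 2.2 Strings and billiard paths

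Let $Y$ be the simplicial complex of chains of $K$. We assume that $Y$ is locally finite and is glued isometrically from Euclidean simplices of finitely many shapes. Closed balls are then compact.

The *carrier* $\sigma(x)$ of $x\in Y$ is the smallest closed simplex containing $x$. If $o$ is its least vertex, we put $A_x=A_o$ and $E_x=E_o$. Thus $\sigma(x)\subseteq\sigma(y)$ implies $A_y\subseteq A_x$. Two points are *adjacent* if they lie in one simplex. In that case $A_{xy}\subseteq A_x\cap A_y$ denotes the algebra of the midpoint of $[x,y]$.

Let $C_p$ be the tangent cone of $Y$ at $p$. We identify the *star* $\{x:p\in\sigma(x)\}$ with a neighbourhood of the apex $0$, and call a ball about $p$ *conical* if the corresponding ball of $C_p$ lies in the star. Points of $C_p$ have carriers, which are convex cones, and algebras, which are subalgebras of $A_p$. Both are invariant under dilations. The definitions below apply to $C_p$ as well as to $Y$.

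A *string* is a sequence $c=(x_0,\dots,x_n)$ in which consecutive points are adjacent, and possibly equal. Its length is $|c|=\sum|x_{i+1}-x_i|$. A *position* of $c$ is obtained by replacing each $x_i$, $0<i<n$, by a point of $\sigma(x_i)$. Length is a convex function of the position. We denote its minimum by $\ell(c)$ and call the positions attaining it *minimizers*.

Unit vectors $u,v\in C_p$ obey the *reflection law* if their components tangent to $\sigma(p)$ are opposite. A *billiard path* is a string $\gamma=(p_0,\dots,p_k)$, $k\ge0$, with distinct consecutive points, such that at each *break point* $p_j$, $0<j<k$, the directions towards $p_{j-1}$ and $p_{j+1}$ obey the reflection law and are not tangent to $\sigma(p_j)$.

**Lemma 2.1.** *A billiard path is a minimizer of itself. All minimizers of a string $c$ run through the same billiard path $\gamma(c)$. They arise from one of them by sliding, along segments of $\gamma(c)$, points that lie inside those segments.*

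*Proof.* For strings with distinct consecutive points, the reflection law is the first-order condition for a minimum. This proves the first claim. It also shows that a minimizer becomes a billiard path once we delete repetitions and the points where it is straight.

Choose $c^\circ$ in the relative interior of the convex set of minimizers. On this set each convex function $|x_{i+1}-x_i|$ is affine, because their sum is constant. Hence $x_{i+1}-x_i$ is a non-negative multiple of $x^\circ_{i+1}-x_i^\circ$. Moreover $x_i\in\sigma(x_i^\circ)$. So the points up to the first break point $p_1$ of $c^\circ$ remain on the ray containing the first segment. This ray meets $\sigma(p_1)$ only at $p_1$, so the points of $c^\circ$ located at $p_1$ do not move. Repeat the argument starting from $p_1$. ∎

The next lemma is a variant of known bounds for billiards and taut strings ([Sin], [BH, Chapter I.7]).

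**Lemma 2.2.** *Two points of $Y$ are joined by finitely many billiard paths of length at most $T$. Two points of $C_p$ are joined by finitely many billiard paths in all, and along each of them the distance from the apex is largest at an end.*

*Proof.* By Lemma 2.1 a billiard path is determined by its ends and its sequence of carriers. So it suffices to bound the number of segments.

For $C_p$ we use descending induction on $\dim\sigma(p)$. Write $C_p=V\times C'$, with $V$ the space tangent to $\sigma(p)$. Let $\zeta(t)$ be the $C'$-component of a billiard path of unit speed. Both $V$ and $\zeta(t)$ are tangent to the carrier of the current point. By the reflection law, the $V$-component of the velocity is constant and $|\zeta|^2$ has a continuous derivative. Thus $\zeta$ has constant speed $\kappa$, and $|\zeta|^2=\kappa^2(t-t_0)^2+\beta^2$. In particular the squared distance from the apex is convex.

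If $\kappa\beta=0$ there are at most two segments. Otherwise $\zeta/|\zeta|$ travels the distance $\int\kappa\beta|\zeta|^{-2}dt<\pi$. The unit vectors of $C'$ form a compact set, covered by the stars of cells larger than $V$. By Lebesgue's covering lemma the path splits into boundedly many pieces, each lying in such a star, and the induction hypothesis applies to them.

For $Y$, cover the ball of radius $T$ by stars and use Lebesgue's lemma again. ∎

## 3 Non-positively curved nets

We describe the algebraic envelope of a net by words along strings, single out the reduced words, and state the curvature condition.

### 3.1 Words

A *word* along $c=(x_0,\dots,x_n)$ is a tensor $a_n\otimes\dots\otimes a_0$ of *letters* $a_i\in A_{x_i}$. Let $\mathcal U(y,x)$ be the direct sum of these tensor products over all strings from $x$ to $y$, modulo two *moves*:

- **(M1)** pass to a position of the string, keeping the letters;
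- **(M2)** merge two equal consecutive points, multiplying their letters.

Concatenation and reversal make $\mathcal U$ a \*-category. Let $U_{yx}$ be the class of $1\otimes1$ along $(x,y)$. Then

$$U_{zy}U_{yx}=U_{zx}\quad(x,y,z\text{ in one simplex}),\qquad U_{yx}\,b=b\,U_{yx}\quad(b\in A_{xy}).\tag{3.1}$$

For the first relation, start from an interior point of the simplex with letter $1$, and move it either to $y$ or to $z$. For the second, put $b$ at the midpoint of $[x,y]$ and move it to either end. We call this *sliding*; it only uses strings of one and the same length. Each $U_{yx}$ is unitary.

A word $w$ in $C_p$ has a *product* $[w]=a_n\cdots a_0\in A_p$, which the moves preserve. If $w$ lies in the star of $p$, then (3.1) gives

$$w=U_{x_np}\,[w]\,U_{px_0}\quad\text{in }\mathcal U(x_n,x_0).\tag{3.2}$$

For a billiard path $\gamma=(p_0,\dots,p_k)$ put $B_j=A_{p_{j-1}p_j}$ and

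$$W_\gamma=A_{p_k}\otimes_{B_k}\cdots\otimes_{B_1}A_{p_0}.$$

Moving a word $w$ along $c$ to a minimizer, then merging and sliding, gives an element $\overline w\in W_{\gamma(c)}$. By Lemma 2.1 it does not depend on the minimizer.

The space $W_\gamma$ carries the $A_{p_0}$-valued inner product of the interior tensor product [Lan, Chapter 4]. It is $\langle a',a\rangle=a'^*a$ for $k=0$, and recursively

$$\langle a'\otimes w',a\otimes w\rangle=\langle w',E_{B_k}(a'^*a)\,w\rangle ,\tag{3.3}$$

where $E_{B_k}$ is the expectation onto $B_k$. Spaces belonging to different paths are declared orthogonal.

### 3.2 Reduced words

For unit vectors $u,v\in C_p$, let $F_p(v,u)\subseteq A_p$ be the span of the products of words along strings from $u$ to $v$ of length less than $2$. These are the letters that can be produced by a short cut past the apex. Put

$$R_p(v,u)=\{r\in A_p:\ E_u(f^*r)=0=E_v(rf^*)\ \text{ for all }f\in F_p(v,u)\}.$$

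Both spaces are $A_v$–$A_u$-bimodules, and taking adjoints exchanges $u$ and $v$. We call the core *split* if

$$A_p=F_p(v,u)\oplus R_p(v,u)\qquad\text{for all }p,u,v.$$

We assume this from now on. Two cases are degenerate. If $u,v$ violate the reflection law, a small displacement of the apex along $\sigma(p)$ gives a short cut, so $F_p(v,u)=A_p$. If $v=-u$ is tangent to $\sigma(p)$, then $F_p(v,u)=0$.

At a break point $p_j$ of $\gamma$, let $u_j,v_j$ be the directions towards $p_{j-1},p_{j+1}$, and abbreviate $F_j=F_{p_j}(v_j,u_j)$ and $R_j=R_{p_j}(v_j,u_j)$. A word along $\gamma$ is *reduced* if $a_j\in R_j$ at every break point. The two end letters are arbitrary. Reduced words span a direct summand $R_\gamma$ of $W_\gamma$, and their adjoints are reduced.

For each $\gamma$ fix $\varepsilon>0$ such that $2\varepsilon$ is less than the length of every segment, and the balls of radius $2\varepsilon$ about the break points are conical. Suppose a word $w$ along $\gamma$ has $a_j=[d]$, where $d$ is a word from $u_j$ to $v_j$ of length less than $2$. The *detour* $w^d$ is obtained by replacing $p_j$ with the word $d$ scaled by $\varepsilon$. Its string is shorter than $\gamma$. Moving the new points to $p_j$ and merging them gives back $w$.

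**Lemma 3.1.** *Every word along $c$ can be turned into a sum of reduced words along billiard paths of length at most $\ell(c)$, using only strings of length at most $|c|$.*

*Proof.* By Lemma 2.2 we may induct on $\ell(c)$. Pass to $\overline w$ and split each letter at a break point according to $F_j\oplus R_j$. One term is reduced. Every other term is a sum of detours, to which the induction hypothesis applies. ∎

### 3.3 The curvature condition

**Definition 3.2.** A net with split core is **non-positively curved** if, for all $p\in Y$ and $\xi,\xi'\in C_p$, the product map

$$\bigoplus_{\delta}R_\delta\longrightarrow A_p$$

is injective and satisfies

$$E_\xi\big([w']^*[w]\big)=\langle w',w\rangle.\tag{3.4}$$

Here $\delta$ runs over the billiard paths from $\xi$ to $\xi'$ in $C_p$.

It suffices to check this when $p$ is a vertex, because every other cone occurs, after rescaling, inside the cone at a vertex. So the condition concerns one fibre at a time. For groups it says that geodesics in the local developments are unique (§6.1).

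*For the rest of §3, and in §§4 and 5, the net is non-positively curved.*

Let $\Phi_s(\xi',\xi)\subseteq A_p$ be the span of the products of words from $\xi$ to $\xi'$ of length at most $s$. It equals $A_p$ when $s\ge|\xi|+|\xi'|$. Identifying each $R_\delta$ with its image, Lemma 3.1 gives the orthogonal decompositions

$$A_p=\bigoplus_\delta R_\delta,\qquad \Phi_s(\xi',\xi)=\bigoplus_{|\delta|\le s}R_\delta .\tag{3.5}$$

**Lemma 3.3.** *Let $u,v\in C_p$ be unit vectors. Let $X=R_p(v,u)$, or, if $u=v$, possibly $X=A_p\cap\ker E_u$. If the directions of $\xi,\xi'\neq0$ are close enough to $u,v$, the following hold.*

*(i) $X$ is a sum of some of the spaces $R_\delta$ in (3.5).*

*(ii) Suppose $X=R_p(v,u)$ and $0\ne R_\delta\subseteq X$. Then $|\delta|^2\ge(\rho+\rho')^2+(h-h')^2$. Here $\rho=\langle\xi,u\rangle$, $\rho'=\langle\xi',v\rangle$, and $h,h'$ are the distances of $\xi,\xi'$ from the rays through $u,v$.*

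*Proof.* The *angle* of a string avoiding the apex is the sum of the angles that its segments subtend there. Let $\Lambda_\theta(v,u)$ be the span of the products of words from $u$ to $v$ of angle at most $\theta$.

Develop a string from $\xi$ to $\xi'$ in the plane. If its angle is $\theta<\pi$, its length is at least

$$s(\theta)=\big(|\xi|^2+|\xi'|^2-2|\xi||\xi'|\cos\theta\big)^{1/2},$$

and rescaling its interior points attains this bound. Any other string has length at least $|\xi|+|\xi'|$. So, if $u',v'$ are the directions of $\xi,\xi'$,

$$\Phi_{s(\theta)}(\xi',\xi)=\Lambda_\theta(v',u')\quad(\theta<\pi),\qquad F_p(v,u)=\bigcup_{\theta<\pi}\Lambda_\theta(v,u).$$

By (3.5) and Lemma 2.2, the filtration $\Lambda_\theta(v,u)$ is right continuous and has finitely many jumps.

(i) The space $X$ is an $E_u$-orthogonal complement of $S=F_p(v,u)$, respectively of $S=A_u=\Lambda_0(u,u)$. In both cases $S=\Lambda_\theta(v,u)$ for all $\theta$ in some interval $[\theta_0-2\eta,\theta_0+2\eta]\subset(0,\pi)$. If $u',v'$ are within the angle $\eta$ of $u,v$, then

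$$\Lambda_{\theta_0-2\eta}(v,u)\subseteq\Lambda_{\theta_0}(v',u')\subseteq\Lambda_{\theta_0+2\eta}(v,u).$$

Hence $S=\Phi_s(\xi',\xi)$ with $s=s(\theta_0)$. For $u'$ close to $u$ we have $A_\xi\subseteq A_u$, so $X$ is also $E_\xi$-orthogonal to $S$. By (3.4) and the faithfulness of $E_\xi$ on the core, $X\subseteq\bigoplus_{|\delta|>s}R_\delta$. Both spaces are complements of $S$, so they are equal.

(ii) Let $\alpha=\angle(u,u')$ and $\alpha'=\angle(v,v')$. If $\delta$ had angle less than $\pi-\alpha-\alpha'$, then $R_\delta\subseteq F_p(v,u)$, which is impossible. So $|\delta|\ge s(\pi-\alpha-\alpha')$, and this is the stated bound. ∎

## 4 The normal form

We now show that the local decomposition (3.5) holds globally. This step uses only the injectivity in Definition 3.2.

**Theorem 4.1.** *For all $x,y\in Y$, we have $\mathcal U(y,x)=\bigoplus_\gamma R_\gamma$, where $\gamma$ runs over the billiard paths from $x$ to $y$.*

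*Proof.* Reduced words span, by Lemma 3.1. It remains to construct a linear map $N$ from words to $\bigoplus R_\gamma$ that is invariant under the moves and is the identity on reduced words.

We induct on $t=\ell(c)$, using Lemma 2.2. Suppose $N$ is defined on words along strings with $\ell<t$, and is invariant under moves between such strings. This includes all strings of length less than $t$.

*Step 1. A map $N_\gamma$ on $W_\gamma$, for $|\gamma|=t$.* Fix a break point $p_j$ and all the other letters of a word $w$. We claim that $\sum_iN(w^{d_i})$ depends only on $\sum_i[d_i]\in F_j$.

Suppose $\sum_i[d_i]=0$. By Lemma 3.1 in $C_{p_j}$, we can turn $\sum d_i$ into a sum of reduced words using only strings of length less than $2$. This sum has product zero. By Definition 3.2 it vanishes in $\bigoplus R_\delta$, that is, it is removed by sliding. All the strings used lie within distance $2$ of the apex. Scaled by $\varepsilon$ and inserted in $\gamma$, they give strings in $Y$ of length less than $t$. Hence $\sum N(w^{d_i})=0$, proving the claim. The same argument works when detours are also present at other break points.

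Decompose $W_\gamma$ according to $A_{p_j}=F_j\oplus R_j$. On $R_\gamma$ let $N_\gamma$ be the identity. On any other summand, make detours at all the letters lying in some $F_j$, and apply $N$. This is well defined by the claim. It is balanced over the algebras $B_j$, because $N$ is invariant under sliding along strings shorter than $t$.

Whatever the other letters of $w$ are, we have

$$N_\gamma(w)=N(w^d)\qquad\text{if }a_j=[d]\in F_j.\tag{4.1}$$

Indeed, split the other letters. The additional detours required by the definition of $N_\gamma$ can be undone by moves between strings shorter than $t$.

For a word $w$ along a string $c$ with $\ell(c)=t$, define $N(w)=N_{\gamma(c)}(\overline w)$. This is the identity on reduced words.

*Step 2.* Let $w$ be a word along $c$ with $\ell(c)<t$. Let $c^*$ be a position of $c$ that runs through a billiard path $\gamma$ of length $t$, and let $w^*\in W_\gamma$ be obtained by moving $w$ to $c^*$. We claim that $N(w)=N_\gamma(w^*)$.

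By sliding we may assume that $c^*$ consists of blocks of equal points located at $p_0,\dots,p_k$. It is not a minimizer of $c$. By convexity, the length has negative derivative along some displacement $(\xi_i)$ of $c^*$ among the positions of $c$. Segments between different blocks have positive length, so this derivative is a sum of one term for each block. A block with indices $a,\dots,b$ at a break point $p_j$ contributes

$$\sum_{a\le i<b}|\xi_{i+1}-\xi_i|-\langle\xi_a,u_j\rangle-\langle\xi_b,v_j\rangle .\tag{4.2}$$

The first block contributes $\sum_{i<b}|\xi_{i+1}-\xi_i|-\langle\xi_b,v_0\rangle$, which is non-negative because $\xi_0=0$. The same holds for the last block. So (4.2) is negative at some break point $p_j$.

For small $\eta>0$, the string $(u_j,\eta\xi_a,\dots,\eta\xi_b,v_j)$ in $C_{p_j}$ then has length less than $2$. Give its ends the letter $1$ and its other points the letters of the block. We obtain a word $d$ whose product is the letter of $w^*$ at $p_j$. By (4.1), $N_\gamma(w^*)=N((w^*)^d)$.

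In this detour, move the two ends of $d$ to $p_{j-1}$ and $p_{j+1}$. Up to merging, the result is $w$ in a position of $c$. Every string involved has $\ell<t$. Hence $N((w^*)^d)=N(w)$.

*Step 3. Invariance.* Let $c'$ arise from $c$ by (M2). One of the two merged points can be dropped from any position of $c$ without increasing the length. So $\ell(c')=\ell(c)$, and doubling a point in a minimizer of $c'$ gives a minimizer of $c$. Both words therefore give the same element $\overline w$.

Let $c'$ arise from $c$ by (M1), with $\ell(c)\le\ell(c')=t$. A minimizer $c^*$ of $c'$ is a position of $c$. If $\ell(c)=t$, it is a minimizer of $c$, and the values of $N$ agree by definition. If $\ell(c)<t$, they agree by Step 2. ∎

## 5 Positivity and injectivity

The normal form does not yet tell us that distinct reduced words are orthogonal. For this we need a lower bound on the lengths that appear when the end of a reduced word is moved.

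### 5.1 Moving the endpoint

Fix $x$, and put $V_s(y)=\bigoplus_{|\gamma|=s}R_\gamma\subseteq\mathcal U(y,x)$. We say that the length $s$ *occurs* in an element if its component in $V_s(y)$ is nonzero.

**Lemma 5.1.** *Let $\gamma$ be a billiard path from $x$ to $y$ of length $L>0$, and let $u\in C_y$ be the unit vector pointing back along $\gamma$. There is $\varepsilon_0>0$ with the following property. Let $w\in R_\gamma$ be a word with last letter $b$, and let $y'$ be at distance $d\in(0,\varepsilon_0)$ from $y$. Then only lengths $s\ge L-d$ occur in $U_{y'y}w$. If $y'\ne y+du$, or if $E_u(b)=0$, only lengths $s>L-d$ occur.*

*Proof.* We shorten the word without leaving a thin tube around $\gamma$.

*The tube.* Choose points $x=q_0,m_1,q_1,\dots,m_n,q_n=y$ in this order along $\gamma$, so that every break point is some $q_i$ and the neighbours of $q_i$ in the list lie in a conical ball about $q_i$. This is possible because, away from its ends and break points, $\gamma$ stays in compact subsets of open simplices. The points $m_i$ cut $\gamma$ into pieces of lengths $\lambda_0,\dots,\lambda_n$.

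Put $X_0=A_x$. For $0<i<n$ let $X_i$ be the space $R_{q_i}(\cdot,\cdot)$ for the two directions of $\gamma$ at $q_i$; it is all of $A_{q_i}$ if $q_i$ is not a break point. Put $X_n=A_y\cap\ker E_u$ if $y'=y+du$ and $E_u(b)=0$, and $X_n=A_y$ otherwise.

Choose small closed conical balls $D_i$ about $m_i$, lying inside the conical balls about $q_{i-1}$ and $q_i$ and not containing these points. Take them so small that Lemma 3.3 applies to their points. For $z=(z_1,\dots,z_n)\in D=\prod D_i$, put $z_0=x$ and $z_{n+1}=y'$. For $s\in[0,\infty)^{n+1}$ let $\mathcal T(z,s)\subseteq\mathcal U(y',x)$ be the span of the elements

$$U_{y'y}\,r_n\,U_{q_nq_{n-1}}\,r_{n-1}\cdots U_{q_1q_0}\,r_0,\qquad r_i\in X_i\cap\Phi_{s_i}(z_{i+1},z_i).\tag{5.1}$$

Here $\Phi$ is taken in $C_{q_i}$. Note that $U_{y'y}w\in\mathcal T(m,s^0)$, where $s^0=(\lambda_0,\dots,\lambda_{n-1},\lambda_n+d)$.

Call a concatenation $w_n\cdots w_0$ *admissible* if each $w_i$ is a reduced word along a billiard path $\delta_i$ from $z_i$ to $z_{i+1}$ in $C_{q_i}$, with $0\neq R_{\delta_i}\subseteq X_i$. By Lemma 2.2 these paths lie in the conical balls, hence in $Y$. By (3.2), (3.5) and Lemma 3.3(i), the space $\mathcal T(z,s)$ is spanned by the admissible words through $z$ with $|\delta_i|\le s_i$.

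*Lengths of admissible words.* Let $P_i\in\mathbb R^2$ have as coordinates the arc-length parameter of the projection of $z_i$ to its segment of $\gamma$, and the distance of $z_i$ from that segment. Put $P_0=(0,0)$ and $P_{n+1}=(L,0)$. Then

$$|\delta_i|\ge|P_{i+1}-P_i|\quad(i<n),\qquad|\delta_n|\ge|P_{n+1}-P_n|-d.\tag{5.2}$$

For $0<i<n$ this is Lemma 3.3(ii). For $i=0,n$ it holds because the distance from the apex is 1-Lipschitz. In particular no $\delta_i$ is constant when $d$ is small.

By (5.2), an admissible word has length at least $L-d$. Equality forces every $z_i$ to lie on $\gamma$ and $\delta_n$ to be a radial segment. Then $y'=y+du$ and $R_{\delta_n}=A_u\subseteq X_n$, so $E_u(b)\ne0$ by the choice of $X_n$.

Let $\mathcal G$ be the span of those admissible words that are reduced words along billiard paths in $Y$. It now suffices to prove that $\mathcal T(m,s^0)\subseteq\mathcal G$.

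*A minimal counterexample.* Call $(z,s)$ *bad* if $\mathcal T(z,s)\not\subseteq\mathcal G$. The bad set is closed. Indeed, for $(z',s')$ near $(z,s)$, the triangle inequality and the finiteness of the decomposition (3.5) give

$$\Phi_{s'_i}(z'_{i+1},z'_i)\subseteq\Phi_{s_i}(z_{i+1},z_i).$$

Suppose $(m,s^0)$ is bad, and choose a bad pair $(z,s)$ minimizing $\sum s_i^2/\lambda_i$. There is an admissible word through $z$ outside $\mathcal G$ with $|\delta_i|\le s_i$, and minimality gives $|\delta_i|=s_i$. Comparison with $s^0$ and (5.2) yield

$$\sum_i\frac{|P_{i+1}-P_i|^2}{\lambda_i}\le L+O(d),$$

where the constant depends only on the tube. Since $\sum\lambda_i=L$, the Cauchy–Schwarz inequality shows that the left side is at least $L$, with equality only for $z=m$. By compactness of $D$ there is therefore $\varepsilon_0$, depending only on the tube, such that $z$ is interior to $D$ whenever $d<\varepsilon_0$.

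At each $z_i$ the word has a letter in $A_{z_i}$. Split it as $F\oplus R$ for the two directions of the word at $z_i$. The resulting terms are admissible. The term in which all these letters lie in $R$ is zero or reduced, by the degenerate cases in §3.2, so it belongs to $\mathcal G$. Hence there is an admissible word outside $\mathcal G$, along the same paths, whose letter at some $z_i$ is the product of a short cut.

Make the corresponding detour at so small a scale that it stays in $D_i$, and let $z_i'$ be the point halfway along it. The two pieces meeting at $z'_i$ are strictly shorter than $s_{i-1}$ and $s_i$. Their products still lie in $R_{\delta_{i-1}}\subseteq X_{i-1}$ and $R_{\delta_i}\subseteq X_i$, because only the end letters of $w_{i-1}$ and $w_i$ have changed, and these remain in $A_{z_i}$. So the same element has the form (5.1) for a pair with smaller $\sum s_i^2/\lambda_i$. This is a contradiction. ∎

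**Lemma 5.2.** *If $y,y'$ are adjacent and $d=|y-y'|$, then*

$$U_{y'y}V_s(y)\subseteq\bigoplus_{|s'-s|\le d}V_{s'}(y').$$

*Consequently, multiplication by a word of length $d$ changes the occurring lengths by at most $d$.*

*Proof.* The bound $s'\le s+d$ is Lemma 3.1. Fix $T$ and $y$. By Lemmas 2.2 and 5.1, the inclusion holds for all $s\le T+1$ once $d$ is small enough. Assume also that $d<1$, and that the intervals $[s-d,s+d]$ are disjoint as $s$ ranges over the lengths at most $T+1$ of billiard paths from $x$ to $y$.

Let $w\in V_{s'}(y')$ with $s'\le T$, and write $U_{yy'}w=\sum_{s\le T+1}w_s$ with $w_s\in V_s(y)$. The elements $U_{y'y}w_s$ add up to $w$ and involve disjoint sets of lengths. So $w_s=0$ unless $|s-s'|\le d$. Thus, for lengths up to $T$, the inclusion holds in both directions between $y$ and the points of a neighbourhood of $y$.

By compactness, any segment can be subdivided so that, of two consecutive points, one lies in such a neighbourhood of the other. Taking $T=s+d$ and composing proves the inclusion. The last assertion follows because letters preserve each $V_s(y)$. ∎

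### 5.2 The main theorem

Let $\mathbb E_x:\mathcal U(x,x)\to A_x$ be the projection onto the summand of the constant path. It is an $A_x$-bimodule map and commutes with adjoints.

**Proposition 5.3.** *For all $w,w'\in\mathcal U(y,x)=\bigoplus R_\gamma$ we have $\mathbb E_x(w'^*w)=\langle w',w\rangle$.*

*Proof.* Let $w,w'$ be reduced words along $\gamma,\gamma'$. Taking adjoints, we may assume $|\gamma'|\le|\gamma|=L$. If $|\gamma'|<L$, only positive lengths occur in $w'^*w$, by Lemma 5.2, and both sides vanish.

For $|\gamma'|=L$ we induct on the number of segments, the case $L=0$ being trivial. Let $a,a'$ be the last letters, and let $u,u'$ point back along $\gamma,\gamma'$. Moving $a'^*$ across, we may assume that the last letters are $b=a'^*a$ and $1$.

Suppose $u\ne u'$ or $E_u(b)=0$. Put $y'=y+du'$ with $d$ small. Then $w'^*=w''^*U_{y'y}$, where $w''$ has length $L-d$. By Lemma 5.1 only lengths greater than $L-d$ occur in $U_{y'y}w$. By Lemma 5.2, $\mathbb E_x(w'^*w)=0$, in agreement with (3.3).

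There remains the case $u=u'$ and $b\in A_u$. The last segments of $\gamma$ and $\gamma'$ then coincide. Indeed, each extends from $y$ in the direction $u$ until it reaches the boundary of its carrier or has length $L$. Cancel this segment by (3.1). What is left is the recursion (3.3), and the induction hypothesis applies. ∎

**Theorem 5.4.** *Let $(\mathcal A,\jmath)_K$ be a non-positively curved net.*

*(i) The net has a faithful representation, and so it is injective. If $K$ is simply connected, every fibre embeds in Fredenhagen's universal algebra.*

*(ii) For every $o\in K$ there is a conditional expectation from $\overline{\mathcal A}_o$ onto $\mathcal A_o$.*

*(iii) Let $\omega_o$ be states of the fibres with $\omega_o=\omega_a\circ E_a$ for $a\le o$. Then they extend to a state of the enveloping net bundle, which is tracial if the $\omega_o$ are.*

*Proof.* (i) Fix a vertex $x$. By Proposition 5.3, $\mathbb E_x(w'^*w)$ is a positive $A_x$-valued form on $\mathcal U(y,x)$. Let $\mathcal E_y$ be the Hilbert $\mathcal A_x$-module obtained by separation and completion.

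The algebra $A_y$ acts on the last factor of each interior tensor product $R_\gamma$. This action is bounded by the C\*-norm, so it extends to the C\*-algebra. Each $U_{y'y}$ is a unitary from $\mathcal E_y$ to $\mathcal E_{y'}$. For vertices $a\le o$ we have $A_{ao}=A_a$, so (3.1) gives the relations of a representation of the net.

The summand of $\mathcal E_x$ belonging to the constant path is $\mathcal A_x$, so $\mathcal A_x$ acts faithfully. Tensor the modules with a faithful representation of $\mathcal A_x$, and take the direct sum over $x\in K$.

(ii) Take $x=o$. By the universal property, $\overline{\mathcal A}_o$ acts on $\mathcal E_o$. The map $T\mapsto\langle1,T1\rangle$ is the required expectation.

(iii) Put $\varphi_x=\omega_x\circ\mathbb E_x$, where $\omega_x$ is the given state on $A_x$. We claim that

$$\varphi_y(U_{yx}\,z\,U_{xy})=\varphi_x(z),\qquad z\in\mathcal U(x,x),\tag{5.3}$$

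for adjacent $x,y$. Subdividing the segment as in Lemma 5.2, we may assume that $y$ lies in a conical ball about $x$, and that $2|x-y|$ is less than the length of every nonconstant billiard path from $x$ to $x$.

If $z$ is a reduced word along such a path, apply Lemma 5.2 on the left and, by taking adjoints, on the right. Both sides of (5.3) vanish. If $z\in A_x$, decompose it by (3.5) with $\xi=\xi'=y$. By (3.2) this is the normal form of $U_{yx}zU_{xy}$, and by (3.4) its constant part is $E_y(z)$. This proves (5.3).

Hence the states $T\mapsto\omega_o(\langle1,T1\rangle)$ of the algebras $\overline{\mathcal A}_o$ are compatible with the inclusion maps of the bundle. If the $\omega_o$ are tracial, the identity $\varphi_x(z'z)=\varphi_y(zz')$ holds when $z$ is a letter, because $\mathbb E_x$ is a bimodule map. It holds when $z=U_{yx}$, by (5.3). So it holds for all $z\in\mathcal U(y,x)$ and $z'\in\mathcal U(x,y)$. ∎

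**Corollary 5.5.** *Suppose in addition that $K$ has a least element and that the states in (iii) are faithful traces. Then the fibres embed, compatibly and preserving traces, in a tracial von Neumann algebra $M$ which they generate. The product in $M$ of the letters of a reduced word along a nonconstant closed billiard path has trace zero.*

*Proof.* Let $m$ be the least element, and let $M$ be generated by $\mathcal U(m,m)$ in the GNS representation of $\varphi_m$. Embed $A_x$ by $a\mapsto U_{mx}aU_{xm}$. Any two adjacent points lie in a simplex with $m$, so the assertions follow from (3.1) and (5.3). ∎

## 6 Examples

We first recover the classical cases. We then make the curvature condition explicit in dimension two and apply it to nets that need not come from groups.

### 6.1 Graphs of algebras and complexes of groups

**Example 6.1.** Let $\dim Y=1$, let the expectations be faithful, and take $A_o=\mathcal A_o$. The cone at a vertex is a union of half-lines. We have $F_o(u,u)=A_u$, and $F_o(v,u)=0$ for $v\ne u$. So the core is split, and (3.4) expresses the orthogonality of $A_u$ and $\ker E_u$. Every such net is therefore non-positively curved. For the poset $a<o_1,o_2$ the construction is Voiculescu's reduced free product $\mathcal A_{o_1}*_{\mathcal A_a}\mathcal A_{o_2}$.

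Now let $(G_o)$ be a net of discrete groups. Take $\mathcal A_o=\mathrm C^*(G_o)$ and $A_o=\mathbb C[G_o]$, with the expectations that restrict coefficients to a subgroup. The *local development* $\widetilde C_p$ is the quotient of $G_p\times C_p$ by $(g,\xi)\sim(gh,\xi)$ for $h\in G_\xi$.

**Proposition 6.2.** *If every $\widetilde C_p$ is CAT(0), the net of group C\*-algebras is non-positively curved.*

*Proof.* A word $w$ of group elements from $\xi$ to $\xi'$ lifts to a polygonal path in $\widetilde C_p$ from $(1,\xi)$ to $([w]^{-1},\xi')$. At a corner, $F$ is spanned by the group elements for which the lifted angle is less than $\pi$, and $R$ by the others. So the core is split.

Reduced words of group elements, taken up to sliding, form a basis of $\bigoplus R_\delta$ and lift to local geodesics. The lift determines the word up to a left factor in $G_{\xi'}$. In a CAT(0) space a local geodesic is determined by its ends [BH, II.1.4]. Hence distinct basis words have distinct products. For basis words, both sides of (3.4) equal $g$ if $w=w'g$ with $g\in G_\xi$, and vanish otherwise. ∎

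Theorem 5.4 thus contains the developability of non-positively curved Euclidean simple complexes of groups over locally finite posets [BH, Chapter II.12].

### 6.2 Tracial nets of dimension two

**Lemma 6.3.** *Suppose the fibres have compatible faithful tracial states $\tau$, and that $\mathcal A_a$ is finite-dimensional for every non-maximal $a$. Take $A_o=\mathcal A_o$ and the trace-preserving expectations. Then, in any dimension, the core is split, and (3.4) implies the injectivity required in Definition 3.2.*

*Proof.* Each $F_p(v,u)$ is finite-dimensional. This needs proof only at a maximal vertex. There $F_p(v,u)$ is spanned by the images of finitely many spaces $W_\delta$ with $\delta$ avoiding the apex, and these are finite-dimensional. By traciality, $R_p(v,u)$ is the $\tau$-orthogonal complement of $F_p(v,u)$.

Each $R_\delta$ is either a subspace of $A_p$ or a tensor product of finite-dimensional Hilbert modules. Its inner product is therefore definite [Lan, Proposition 4.5], and (3.4) gives injectivity. ∎

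Let $\dim Y=2$. The *link* of a vertex $o$ is the metric graph of unit vectors in $C_o$, and its vertices and edges carry algebras. Consider a path in the link that changes direction only at vertices, with a letter at each vertex passed between its ends. Call it *reduced* if the letter lies in $\ker E_e$ whenever the path turns back along an edge $e$. A *circuit* is a nonconstant closed reduced path; its product is the product of its letters.

**Proposition 6.4.** *Let $\dim Y=2$, under the hypotheses of Lemma 6.3. Suppose that in every link the product of each circuit of length less than $2\pi$, based at any point $u$, lies in $\ker E_u$. Then the net is non-positively curved.*

*Proof.* Let $p$ be a break point inside an edge of $Y$. A string of length less than $2$ between the two directions $u,v$ cannot meet the line of that edge. So $F_p(v,u)=A_u$ if $u,v$ point into the same triangle, and $F_p(v,u)=0$ otherwise. A billiard path in $C_o$ avoiding the apex is determined by its ends and its projection to the link, which has length less than $\pi$. Its reduced words are therefore the reduced paths just defined, with letters added at the ends.

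Take two such words $w,w'$ from $\xi$ to $\xi'$. Suppose that exactly one projection is constant, or that the two arrive from different sides. Then $[w']^*[w]$ is, up to factors in $A_\xi$, the product of a circuit of length less than $2\pi$. Both sides of (3.4) vanish.

If they arrive from the same side along an edge $e$, we may replace the middle letter $b$ by $E_e(b)$, since $b-E_e(b)$ gives a circuit. We then cancel the last common stretch and repeat. This is the recursion (3.3).

The path through the apex contributes $R_o(v,u)$, which is orthogonal to the other summands by definition. If $\xi$ or $\xi'$ is the apex, there is only one path and (3.4) is immediate. ∎

A *triangle* consists of tracial von Neumann algebras $D$, $B_1,B_2,B_3$ and $V_1,V_2,V_3$, with compatible trace-preserving inclusions $D\subseteq B_j\subseteq V_i$ for $j\ne i$. We say that its angle at $V_i$ is *at most $\pi/n$* if

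$$\tau(b_1b_2\cdots b_k)=0,\qquad1\le k<2n,$$

whenever the $b$'s are taken alternately from the two algebras $B_j\subseteq V_i$ and lie in $\ker E_D$. For group algebras this is the angle of Gersten and Stallings. The case $n=2$ says that the four algebras form a commuting square.

**Theorem 6.5.** *Let $D$ be finite-dimensional, and let each $B_j$ be generated by an increasing sequence of finite-dimensional subalgebras containing $D$. Suppose the angles are at most $\pi/n_1,\pi/n_2,\pi/n_3$, where*

$$\frac1{n_1}+\frac1{n_2}+\frac1{n_3}\le1 .$$

*Then $V_1,V_2,V_3$ have trace-preserving embeddings in one tracial von Neumann algebra that agree on the $B_j$.*

*Proof.* Assume first that the $B_j$ are finite-dimensional. Realize $Y$ as the barycentric subdivision of a Euclidean triangle with angles $\theta_i\ge\pi/n_i$. The corners carry the $V_i$, the sides carry the $B_j$, and the interior carries $D$.

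The link at the corner $V_i$ is an arc of length $\theta_i$, with the two algebras $B_j$ at its ends and $D$ elsewhere. A circuit with nonzero product turns only at the ends, and does so alternately. Suppose it turns $k$ times and has length less than $2\pi$.

If its base point is interior, its length is $k\theta_i$ for even $k$ and exceeds $(k-1)\theta_i$ for odd $k$. So $k<2n_i$, and the $D$-expectation of its product vanishes. If its base point is the end carrying $B_j$, its length is $(k+1)\theta_i$, so $k+1<2n_i$. Its product $w$ then satisfies $\tau(bw)=0$ for all $b\in B_j$, as one sees by writing $b=E_D(b)+(b-E_D(b))$.

At the midpoint of a side the same argument applies, with an arc of length $\pi$ and $n=1$. At the barycentre the link is a circle of length $2\pi$ carrying only $D$, so every shorter circuit has product zero. Proposition 6.4 and Corollary 5.5 give the embeddings.

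In general, apply this to the $k$-th finite-dimensional subalgebras of the $B_j$, keeping the same $V_i$, to obtain algebras $M_k$. The resulting embeddings of the $V_i$ in a tracial ultraproduct of the $M_k$ agree on all these subalgebras. They are isometric for the trace norms, so they agree on the $B_j$. ∎

**Example 6.6.** Let $p\ge5$ be prime, and let each $V_i$ be the group algebra of the Heisenberg group over $\mathbb F_p$. Its two standard generators span two copies of $\mathbb C^p$, and they satisfy no relation with fewer than six syllables. So the angle over $D=\mathbb C$ is at most $\pi/3$. Glue three such algebras into a triangle by *arbitrary* bijections between the minimal projections of the copies of $\mathbb C^p$. These need not respect the group bases.

The algebra $M$ of Corollary 5.5 is diffuse. To see this, choose unitaries of trace zero in the three $B_j$ and let $w$ be their product. Each positive power of $w$ is a reduced word along the periodic billiard path through the midpoints of the sides of an equilateral triangle. So $w$ is a Haar unitary.

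Moreover $M$ has property (T) in the sense of [CJ], by the spectral argument of [DJ, EJ]. In an $M$-bimodule, let $1-Q_j$ project onto the $B_j$-central vectors. Each Heisenberg group acts by conjugation. Its irreducible representations have dimension $1$ or $p$, and in the latter case the fixed lines of the two generators have overlap $p^{-1/2}$. Hence

$$Q_iQ_j+Q_jQ_i\ge-p^{-1/2}(Q_i+Q_j).$$

So $\Delta=\sum Q_j$ satisfies $\Delta^2\ge(1-2p^{-1/2})\Delta$. Thus $\Delta$ has a spectral gap above its kernel, which consists of the $M$-central vectors.

**Example 6.7.** Consider finitely many variables $v$ with finite ranges, and finitely many sets $e$ of variables. Suppose each $e$ carries a probability distribution $\mu_e$ under which its variables are pairwise independent, and that the law of $v$ does not depend on $e\ni v$. Let $K$ be the poset with relations $0<v<e$ for $v\in e$. Put $\mathcal A_0=\mathbb C$, and let $\mathcal A_v$, $\mathcal A_e$ be the function algebras of the supports of the distributions.

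*If the incidence graph of the variables and the sets $e$ has girth at least $12$, all these algebras embed compatibly in a tracial von Neumann algebra.* So the local distributions are realized by operators, even when no joint distribution exists.

To prove this, give each triangle $(0,v,e)$ the angles $\pi/6,\pi/2,\pi/3$. The link of $0$ is the incidence graph, and its cycles have length at least $2\pi$. The link of $v$ is a star with legs of length $\pi/2$. A short circuit there with nonzero product has a single centred letter and is not based at a leaf. The link of $e$ is a star with legs of length $\pi/3$. A short circuit there visits at most two leaves, and it contains exactly one letter from some variable other than that of its base point. Its expectation vanishes by pairwise independence. Proposition 6.4 and Corollary 5.5 apply.

The bound $12$ is optimal, since girths are even here. Put a variable $\pm1$ on each edge of the dodecahedron, and prescribe the product at each vertex, with an odd number of minus signs. The uniform distributions on the local solutions are pairwise independent, and the girth is $10$. The cancellation argument of Arkhipov for planar graphs [Ark], which is valid in any algebra, gives $1=-1$. So this net has no nonzero representation.

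## 7 Comments and outlook

1. It was conjectured in [RV1, §5.1] that a nondegenerate net with globally defined Čech cocycle has faithful Hilbert space representations. The triangle of groups with relations $b^2=aba^{-1}$, $c^2=bcb^{-1}$, $a^2=cac^{-1}$, discussed there, shows that more is needed. Its Čech cocycle is globally defined and its colimit is the trivial group. The trivial representation survives, so the universal algebra is $\mathbb C$. The net is therefore nondegenerate but not injective. Its angles sum to $3\pi/2$.

2. The splitting hypothesis is a restriction. In infinite index, the orthogonal projection of a letter onto the short cuts may exist only in $L^2$, and our rewriting then does not apply. In particular we have not proved Theorem 6.5 for non-hyperfinite edge algebras, although we expect it to hold.

3. Non-positive curvature is sufficient for injectivity, and it is not necessary. Our theorem concerns locally finite posets. It does not apply directly to the poset of all diamonds of a spacetime, and it would be interesting to have a version that does.
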